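\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\title{Decomposing highly edge-connected graphs into\\ any prescribed list of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merker proved that every sufficiently edge-connected graph of suitable size decomposes into homomorphic copies of a fixed tree. We show that the tree need not be fixed. Let $T_1,\ldots,T_t$ be arbitrary trees with at most $m$ edges each, and let $G$ be a $6m$-edge-connected graph whose size is the sum of their sizes. If $G$ is simple and has minimum degree at least $Cm^{5/2}$, then $G$ decomposes into subgraphs isomorphic to $T_1,\ldots,T_t$. If $G$ is a multigraph of minimum degree at least $Cm^3$, then it decomposes into homomorphic copies of these trees. Here $C$ is an absolute constant, and there is no condition on the girth. The edge-connectivity $6m$ cannot be replaced by $2m-4$, however large the minimum degree is.
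\end{abstract}

\section{Introduction}

A graph \emph{decomposes} into $H_1,\ldots,H_t$ if its edges can be partitioned into $t$ subgraphs, the $i$-th of which is isomorphic to $H_i$. Bar\'at and Thomassen~\cite{BT} conjectured that, for each tree $T$, every simple graph of sufficiently large edge-connectivity and of size divisible by $e(T)$ decomposes into copies of $T$. The first result covering all trees is due to Merker. A \emph{homomorphic copy} of $T$ is the image of $T$ under a homomorphism that is injective on edges.

\begin{theorem}[\cite{Merker}]\label{thm-merker}
For each tree $T$ there is a number $k_h(T)$ such that every $k_h(T)$-edge-connected graph of size divisible by $e(T)$ decomposes into homomorphic copies of $T$. If the girth exceeds the diameter of $T$, these copies are isomorphic to $T$.
\end{theorem}

Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT} removed the girth condition for simple graphs and thereby proved the conjecture, with a superexponential bound in $m=e(T)$. Hasanvand~\cite{Has} showed that edge-connectivity $O(m)$ suffices if the girth exceeds the diameter of $T$, and also if the graph is simple and has minimum degree at least $2^{O(m)}$.

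All these proofs colour the edges of the host graph with the edges of $T$, so they depend on all parts being copies of one tree. Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} deduced results for a fixed forest and for two fixed trees of coprime sizes. A general list can be reduced to its most frequent member, but the number of trees with $m$ edges is exponential in $m$, and so is the loss in this reduction. Prescribed lists of trees have been studied in dense and in random host graphs, see for example~\cite{JKKO} and~\cite{Yuster}.

Our main result allows an arbitrary list in an arbitrary host graph, with linear edge-connectivity and polynomial minimum degree. All trees are assumed to have at least one edge.

\begin{theorem}\label{thm-main}
There is a constant $C$ such that the following holds. Let $T_1,\ldots,T_t$ be trees with at most $m$ edges each, and let $G$ be a $6m$-edge-connected graph with $e(G)=e(T_1)+\dots+e(T_t)$ and minimum degree $\delta$.
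\begin{itemize}
\item[(a)] If $G$ is simple and $\delta\ge Cm^{5/2}$, then $G$ decomposes into $T_1,\ldots,T_t$.
\item[(b)] If $\delta\ge Cm^{3}$, then $G$ decomposes into homomorphic copies of $T_1,\ldots,T_t$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm-merker} follows from (b) by taking all trees equal. For equal trees, (a) replaces the exponential minimum degree in~\cite{Has} by a polynomial one. As the minimum degree is at least the edge-connectivity, we also get a statement with a single hypothesis.

\begin{corollary}
Every $Cm^{5/2}$-edge-connected simple graph $G$ decomposes into any list of trees that have at most $m$ edges each and $e(G)$ edges in total.
\end{corollary}

We prove a slightly stronger statement, in which half of the edges may belong to trees whose size is linear in the minimum degree.

\begin{theorem}\label{thm-general}
Theorem~\ref{thm-main} remains true if we assume only that every $T_i$ has at most $\delta/8$ edges, and that the trees with at most $m$ edges have total size at least $e(G)/2$.
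\end{theorem}

The edge-connectivity in these theorems is optimal up to a factor of $3+o(1)$. We do not believe that the degree bounds are optimal, and we have not been able to make them linear.

Section~2 lists the results that we use. Section~3 explains the proof and introduces its three building blocks, and Section~4 puts them together. Section~5 contains the lower bound.

\section{Methods}

Graphs are finite and loopless, and may have multiple edges. We write $d_G(v)$ for the degree of $v$, and $d_G(X)$ for the number of edges with exactly one end in the vertex set $X$. In a directed graph, $d^+$ and $d^-$ denote outdegree and indegree. An orientation is \emph{balanced} if these differ by at most $1$ at each vertex. Every graph has such an orientation.

We use three elementary facts without further comment. A graph with $n$ vertices and at least $dn$ edges has a subgraph of minimum degree at least $d$. If a graph has no subgraph of minimum degree at least $d$, then its vertices can be ordered so that each has fewer than $d$ edges to earlier ones. If a tree in a graph contains all vertices of odd degree, then all degrees can be made even by deleting some edges of this tree.

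The first two tools also underlie the proof of Theorem~\ref{thm-merker}. To \emph{lift} a vertex of even degree is to pair up its edges, replace each pair by one edge joining the two other ends, and delete the vertex together with any loops that arise.

\begin{theorem}[\cite{Lovasz,Mader}]\label{thm-lift}
Let $k\ge2$. In a $k$-edge-connected graph with at least three vertices, any vertex of even degree can be lifted so that the graph remains $k$-edge-connected.
\end{theorem}

\begin{theorem}[\cite{LTWZ}]\label{thm-mod}
Let $G$ be $(3k-2)$-edge-connected, and let $p:V(G)\to\mathbb Z$ satisfy $\sum_v p(v)\equiv e(G)\pmod k$. Then $G$ has an orientation with $d^+(v)\equiv p(v)\pmod k$ for all $v$.
\end{theorem}

We embed many trees simultaneously by means of Haxell's theorem on independent transversals.

\begin{theorem}[\cite{Hax95,Hax01}]\label{thm-haxell}
Let the vertex set of a graph be partitioned into classes $V_1,\ldots,V_n$, and suppose that no independent set meets every class. Then there are a non-empty set $I\subseteq\{1,\ldots,n\}$ and a set $S$ of at most $2(|I|-1)$ vertices such that every vertex of $\bigcup_{i\in I}V_i$ has a neighbour in $S$.
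\end{theorem}

We also need two results on effective resistance, where every edge has resistance $1$. Let $L_G$ denote the Laplacian matrix of $G$. The first result is a special case of the clustering theorem of Alev, Anari, Lau and Oveis Gharan. The second was derived by Harvey and Olver from the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava.

\begin{theorem}[\cite{AALO}]\label{thm-res}
There is a constant $c_1$ such that every graph of average degree at least $d>0$ has a connected subgraph, with at least one edge, in which all effective resistances are at most $c_1/d$.
\end{theorem}

\begin{theorem}[\cite{HO,MSS}]\label{thm-thin}
There is a constant $c_2$ such that every connected graph $G$ whose edges have effective resistance at most $\rho$ has a spanning tree $F$ with $L_F\preceq c_2\rho L_G$.
\end{theorem}

The next lemma will be used several times to keep indegrees small.

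\begin{lemma}\label{lem-select}
Let $A$ be a set of vertices of outdegree at least $a$ in a directed graph, and let $j\le a$ be a natural number. Then we can choose $j$ arcs leaving each vertex of $A$ so that every vertex $y$ is the head of at most $\lceil j\,d^-(y)/a\rceil$ chosen arcs.
\end{lemma}

\begin{proof}
Giving weight $j/d^+(x)$ to each arc with tail $x\in A$ yields a fractional solution. The claim follows from the integrality of flows.
\end{proof}

Finally, we need spanning trees that leave many spare edges at each vertex. Obtaining trees of small degree from branchings is a known device, see for example~\cite{KT}.

\begin{lemma}\label{lem-RP}
Every $6m$-edge-connected graph $G$ contains a union $R$ of $3m$ edge-disjoint spanning trees and an oriented subgraph $P$, edge-disjoint from $R$, such that for every vertex $v$:
\begin{itemize}
\item $d_P^-(v)\le 6m$, and $d_P^+(v)=\lfloor d_R(v)/2\rfloor$ if $d_R(v)\ge30m$;
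\item at least $d_G(v)/4-15m$ edges at $v$ lie outside $R\cup P$.
\end{itemize}
\end{lemma}

\begin{proof}
Remove a maximal forest from $G$, and do so $6m$ times. The union $F$ of these forests is $6m$-edge-connected. By a theorem of Nash-Williams~\cite{NW}, it has a balanced orientation that is $3m$-arc-connected. By a theorem of Edmonds~\cite{Edmonds}, this orientation contains $3m$ arc-disjoint spanning out-branchings. Their union $R$ satisfies $d_R(v)\le 3m+(d_F(v)+1)/2$.

As $F-E(R)$ is a union of $6m$ forests, it has an orientation with indegrees at most $6m$. In this orientation $v$ has outdegree at least $d_R(v)-12m-1$, which is at least $d_R(v)/2$ if $d_R(v)\ge30m$. Let $P$ consist of $\lfloor d_R(v)/2\rfloor$ arcs leaving each such vertex. At least $d_G(v)-\frac32d_R(v)-6m\ge d_G(v)/4-15m$ edges at $v$ remain.
\end{proof}

\section{Proof strategy for Theorem~\ref{thm-general}}

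We treat (a) and (b) together. In case (a), a \emph{copy} of a tree is an isomorphic copy. In case (b) it is a homomorphic copy, and every requirement that vertices be distinct or be avoided is to be ignored.

The proof uses absorption. We begin by embedding some of the trees with leaves missing, so that each vertex can later accept a fixed number of edges. Most other trees are then embedded greedily. What remains is to orient the uncovered edges so that every vertex has exactly the outdegree that it can accept.

Reversing an arc moves one unit of outdegree between its ends. In this way we move all surplus outdegree into a small set of vertices, using a sequence of shrinking sets as in the iterative absorption method~\cite{BKLO}. Theorem~\ref{thm-mod} then makes each surplus divisible by a number $\mu$, and we remove the surplus by embedding the last trees, all of which have size $\mu$. These trees may have different shapes, so we cannot control where their edges go. We therefore embed them in a subgraph that is \emph{thin}, meaning that it contains only a small part of each cut. The error can then be corrected by a flow. Thin trees are used in a similar way for the asymmetric travelling salesman problem~\cite{AGMOS}.

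It is convenient to make degrees nearly equal. A \emph{split graph} is obtained from a subgraph of $G$ by replacing each vertex $v$ by one or more \emph{nodes} with \emph{label} $v$, and distributing the edges at $v$ among them. Its edges are identified with edges of $G$. In case (a) the neighbours of a node have distinct labels, and we require the nodes of a copy to have distinct labels. Thus a copy in a split graph is a copy in $G$.

Let $\Phi$ be a set of labels. In a split graph of minimum degree at least $s+|\Phi|$, any rooted tree with at most $s$ edges can be embedded greedily so that it avoids $\Phi$, with the root at any given node whose label is not in $\Phi$. Our first building block does this for many trees at once.

\begin{lemma}\label{lem-pack}
Let $Z$ be a split graph of minimum degree at least $d$, and let $s\geq 1$. For $1\le i\le n$, let $Q_i$ be a rooted tree with at most $s$ edges, let $x_i$ be a node, and let $\Phi_i$ be a set of at most $d/4-s$ labels that does not contain the label of $x_i$. Suppose that each node equals $x_i$ for at most $d/(8s)$ indices $i$. Then $Z$ contains edge-disjoint copies of $Q_1,\ldots,Q_n$ such that the $i$-th copy is rooted at $x_i$ and avoids $\Phi_i$.
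\end{lemma}

\begin{proof}
Let $V_i$ be the set of admissible copies of $Q_i$, and join two copies if they share an edge. If the lemma fails, take $I$ and $S$ as in Theorem~\ref{thm-haxell}. The set $E_0$ of edges used by members of $S$ has fewer than $2s|I|$ elements.

Delete $E_0$ from $Z$, and then delete nodes of degree less than $d/4$ as long as there are any. Let $X$ be the set of deleted nodes. At most $|E_0|+d|X|/4$ edges of $Z$ meet $X$, so $d|X|\le2|E_0|+d|X|/2$. Hence $|X|<8s|I|/d$, and there is an $i\in I$ with $x_i\notin X$. A greedy embedding of $Q_i$ in the remaining graph gives a member of $V_i$ with no neighbour in $S$, a contradiction.
\end{proof}

The second building block is a pair $(H,N)$ of edge-disjoint subgraphs of a split graph, both on the same non-empty set of nodes. We call it a \emph{thin pair} if $H$ has minimum degree at least $3000m$, all degrees in $N$ are even, and
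\[
d_N(X)\ge 2m\,d_H(X)\qquad\text{for every set $X$ of nodes.}
\]
We always give $H$ an arbitrary orientation and $N$ a balanced one.

\begin{lemma}\label{lem-pair}
There is a constant $c$ such that every split graph of minimum degree at least $cm^2$ contains a thin pair.
\end{lemma}

\begin{proof}
Let $d=cm^2$ and $j=3000m$. Choose $c$ so large that $\varepsilon=2c_1c_2/d$ satisfies $(j+1)\varepsilon\le1/(4m)$. Let $J$ be the subgraph given by Theorem~\ref{thm-res}.

We find edge-disjoint spanning trees $F_1,\ldots,F_{j+1}$ of $J$ with $L_{F_i}\preceq\varepsilon L_J$, one after another. After at most $j$ of them have been removed, the remaining graph has Laplacian at least $L_J/2$. It is therefore connected, and its effective resistances are at most $2c_1/d$. So Theorem~\ref{thm-thin} gives the next tree.

Let $H=F_1\cup\dots\cup F_j$, and obtain $N$ from $J-E(H)$ by deleting edges of $F_{j+1}$ so that all degrees become even. Evaluating the Laplacians at the indicator vector of $X$ gives $d_H(X)\le d_J(X)/(4m)$ and $d_N(X)\ge d_J(X)/2$.
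\end{proof}

In a thin pair, we can embed trees of any shape and charge all their edges to their roots.

\begin{proposition}\label{prop-charge}
Let $(H,N)$ be a thin pair and let $\mu\le m$. Suppose that each node $x$ is assigned $t(x)$ trees with $\mu$ edges each, where $\mu t(x)\le365m$. Then we can delete edge-disjoint copies of all these trees from $H$, and reverse some arcs of $N$, so that the outdegree of each node $x$ in $H\cup N$ decreases by exactly $\mu t(x)$.
\end{proposition}

\begin{proof}
Root the trees arbitrarily. By Lemma~\ref{lem-pack} with $d=3000m$, $s=\mu$ and all $\Phi_i$ empty, they have edge-disjoint copies in $H$ rooted at their assigned nodes. Delete these copies, and let $g(x)$ be $\mu t(x)$ minus the number of deleted arcs with tail $x$. The values of $g$ sum to zero.

Consider $\sum_{x\in X}g(x)$ for a set $X$ of nodes. A copy lying entirely inside or entirely outside $X$ contributes zero. Any other copy contributes at most $\mu$ and contains an edge of $H$ with exactly one end in $X$. Hence
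\[
\sum_{x\in X}g(x)\le m\,d_H(X)\le d_N(X)/2 ,
\]
and the right-hand side is the number of arcs of $N$ leaving $X$. By the max-flow min-cut theorem, $N$ contains arc-disjoint directed paths such that $g(x)$ of them start at $x$ when $g(x)>0$, and $-g(x)$ of them end at $x$ when $g(x)<0$. Reverse these paths.
\end{proof}

The third building block consists of the partial trees that accept the last edges. There are two kinds.

A \emph{socket} is made from two trees of the list. Delete one leaf from each, identify the neighbours of the two deleted leaves to form the root, and add one new pendant edge at the root. Consider a copy of this tree rooted at $v$, and any edge $vw$ outside the copy. The vertex $w$ lies in at most one of the two truncated trees. So $vw$ completes one of them, and the new pendant edge completes the other. Thus a socket accepts \emph{any} one edge at its root.

A \emph{holder} is made from one tree of the list. Take the second vertex of a longest path as the root, and delete all leaves adjacent to it. Their number is the \emph{capacity} of the holder, and it is at least $1$. At most one edge remains at the root, and we call it the \emph{stem}. A copy of a holder of capacity $q$ rooted at $v$ is completed by any $q$ further edges at $v$ whose other ends lie outside the copy. Holders accept only edges that they were built to avoid, but they use at most one edge at their root. This matters at vertices that must accept many edges.

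\section{Proof of Theorem~\ref{thm-general}}

Let $K$ be a sufficiently large even constant, and let $C=10K^2$ and $\Lambda=Km^2$. Constants implied by $O(\cdot)$ are absolute and do not depend on $K$.
\begin{itemize}
\item In case (a), let $D=2^r\Lambda$, where $r$ is chosen so that $K^2m^{5/2}\le D<2K^2m^{5/2}$. Let $\theta=4\Lambda$.
\item In case (b), let $D=K^2m^3$, $r=0$ and $\theta=D$.
\end{itemize}
Put $\eta=D/(Km)$. In both cases we have
\begin{equation}\label{eq-par}
\Lambda\le D/K,\qquad \theta\le D,\qquad m\le\eta,\qquad \Lambda\theta/D\le\eta .
\end{equation}

Take $R$ and $P$ from Lemma~\ref{lem-RP}, and call $v$ a \emph{hub} if $d_R(v)\ge30m$. The edges outside $R\cup P$ form a spanning subgraph of minimum degree at least $D$. Split its vertices to get a split graph $Z$ with all degrees in $[D,2D)$. Let $\nu$ be the number of nodes of $Z$. Then
\begin{equation}\label{eq-size}
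\nu\ge|V(G)|,\qquad e(G)\ge D\nu/2=Km\eta\nu/2 .
\end{equation}

\begin{lemma}\label{lem-frame}
There are a partition of $V(Z)$ into sets $U_0,\ldots,U_r$, a subgraph $Z_W$ of $Z$ with node set $W=U_r$, and an oriented subgraph $B$ of $Z-E(Z_W)$ with the following properties.
\begin{itemize}
\item[(i)] All degrees in $Z_W$ lie between $\Lambda/2$ and $4\Lambda$.
\item[(ii)] In $B$, every node of $W$ has outdegree at least $D/4$, and every node has indegree at most $\theta$.
\item[(iii)] In case (a), $r\ge2$ and every arc of $B$ goes from $W$ to $U_0$. Moreover, there are numbers $a_i\ge\Lambda/2$ with $a_{i-1}\le2a_i$ such that every node has between $a_i$ and $8a_i$ neighbours in $U_i$, for $0\le i\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), put each node independently into $U_i$ with probability $p_i$, where $p_i=2^{-i-1}$ for $i<r$ and $p_r=2^{-r}$. Let $a_i=p_iD/2$. By Chernoff's bound, a given node violates the condition in (iii) with probability at most $2(r+1)e^{-\Lambda/8}$. This event is mutually independent of all but at most $4D^2$ of the others. As $r\le D\le2\Lambda^2$ and $K$ is large, the Local Lemma gives a partition with no violation. Let $Z_W=Z[W]$, and let $B$ consist of all edges between $W$ and $U_0$.

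In case (b) we have $W=V(Z)$. In a balanced orientation of $Z$, all indegrees and outdegrees lie between $D/3$ and $D$. By Lemma~\ref{lem-select}, choose $\Lambda/2$ arcs leaving each node so that the indegrees are at most $3\Lambda/2$. These arcs form $Z_W$, and the others form $B$.
\end{proof}

\subsection*{Step 1: The reserve}

Choose a maximal family of thin pairs in $Z_W$ with pairwise disjoint node sets, and call their nodes \emph{terminals}. Let $\tau$ be the number of terminals. We may assume that $cm^2\le\Lambda/10$. By Lemma~\ref{lem-pair}, we have $\tau\ge2$, and the other nodes of $W$ can be ordered so that each has fewer than $\Lambda/10$ edges of $Z_W$ to earlier ones.

We define a directed split graph $Y$, the \emph{reserve}. It contains the nodes of $Z$, the thin pairs, and the following three sets of arcs. All these sets are pairwise disjoint.

\medskip\noindent\emph{Arcs leading to $W$.} These exist only in case (a). For $1\le i\le r$, use Lemma~\ref{lem-select} to choose $m$ arcs from each node of $U_{i-1}$ to $U_i$, with indegrees at most $16m$. For $1\le i<r$, apply the same lemma to a balanced orientation of $Z[U_i]$ to choose $17m$ \emph{inner} arcs leaving each node of $U_i$, with indegrees $O(m)$.

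\medskip\noindent\emph{Arcs leading to the terminals.} Direct the edges of $Z_W$ from each non-terminal to later non-terminals and to terminals. Each non-terminal of $W$ gets outdegree at least $2\Lambda/5$ and indegree less than $\Lambda/10$. By Lemma~\ref{lem-select}, choose $34m$ of these arcs leaving each non-terminal, so that the indegrees are at most $9m$ at non-terminals and at most $340m$ at terminals.

\medskip\noindent\emph{Paths between terminals.} Choose $4m$ arcs of $B$ leaving each terminal, with indegrees at most $16m$, and call them \emph{links}. Add the terminals to $R$ as new vertices, and let each link join its terminal to the label of its head. Delete edges from one spanning tree of $R$ so that all degrees become even. The resulting graph is $(3m-1)$-edge-connected. By Theorem~\ref{thm-lift} we can lift all vertices of $G$, and obtain a $(3m-1)$-edge-connected graph $M$ on the terminals with maximum degree at most $4m$.

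The edges of $M$ correspond to edge-disjoint trails that begin and end with a link. For each passage of such a trail through a vertex $v$, create a new node with label $v$, called a \emph{transit}. The trails now become internally disjoint paths. Direct each path in one of its two directions, and add it to $Y$.

\medskip
The \emph{quota} of a node $x$ of $Y$ is
\[
k(x)=\begin{cases}d_Y^+(x)-4m&\text{if $x$ is a terminal,}\\ d_Y^+(x)&\text{otherwise.}\end{cases}
\]
Transits have quota $1$, and the other non-terminals have quota at most $34m$. A terminal $x$ satisfies $d_Y(x)\le4\Lambda+20m\le5\Lambda$. It also satisfies $k(x)\ge m$, since its outdegree in its thin pair is at least $3000m^2$.

\subsection*{Step 2: Sockets and holders}

Call a tree of the list \emph{small} if it has at most $m$ edges. For some $\mu\le m$, the trees with $\mu$ edges have total size at least $e(G)/(2m)$, which is at least $6m\nu$ by \eqref{eq-par} and \eqref{eq-size}. Set aside some of them, of total size between $5m\nu$ and $6m\nu$, and call these the \emph{pool}. The other small trees have total size at least $e(G)/4$, so there are at least $e(G)/(4m)$ of them. We make the sockets and holders from these trees.

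By Lemma~\ref{lem-select} and \eqref{eq-par}, we can choose $5\Lambda$ arcs of $B$ leaving each terminal, none of them a link, with indegrees at most $26\eta$. Let $B'$ be the set of these arcs. We now provide room for exactly $k(x)$ edges at each node $x$ of $Y$.

\begin{itemize}
\item A non-terminal $x$ of $Z$ gets $k(x)$ sockets.

\item A terminal $x$ gets holders, one at a time, until their total capacity lies in the interval $(k(x)-2m,\,k(x)-m]$. The rest of its quota is provided by sockets, so it gets between $m$ and $2m$ sockets. Each holder gets its own arc of $B'$ leaving $x$ for its stem, and must avoid the labels of all neighbours of $x$ in $Y$.

\item Let $v$ be a hub, and consider the $h\le\lfloor d_R(v)/2\rfloor$ transits with label $v$ whose two edges both belong to $R$. We give $v$ holders whose total capacity lies in $(h-m,h]$. Each holder gets its own arc of $P$ leaving $v$ for its stem. A holder of capacity $q$ is made responsible for $q$ of these transits, and must avoid the labels of their neighbours in $Y$.

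\item Every remaining transit gets one socket, rooted at a node of $Z$ with the same label. At a vertex $v$, at most $15m$ remaining transits have both edges in $R$. Each other one is incident with a link, and can be placed at the head of that link in $Z$.
\end{itemize}

Each node of $Z$ is the root of $O(m)$ sockets. The number of holders is at most $|B'|+e(P)\le(26\eta+6m)\nu$. Hence we need $O(\eta\nu)$ trees. By \eqref{eq-size}, this is at most $e(G)/(10m)$ when $K$ is large, so enough trees are available.

It remains to embed the sockets and holders. Let $Z'$ be obtained from $Z$ by deleting the edges of $Y$ and $B'$. Each node loses $O(\Lambda+\eta)=O(D/K)$ edges, so $Z'$ has minimum degree at least $D/2$. A holder without a stem has no edges and needs no embedding. For a holder with root label $v$ and stem $vw$, we have to embed the holder minus its root, starting at a node with label $w$. For this node we take the head of the stem if the stem is in $B'$, and any node of $Z$ with label $w$ if it is in $P$. This tree has to avoid $v$ and at most $5\Lambda$ other labels. In case (a), none of these labels is $w$, because $G$ is simple and the stem is not in $Y$.

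Altogether we have rooted trees with at most $2m$ edges each, and every node is the root of $O(\eta)$ of them. For large $K$ this number is at most $K\eta/32=D/(32m)$, and also $5\Lambda+1\le D/8-2m$. So Lemma~\ref{lem-pack}, with $d=D/2$ and $s=2m$, embeds all of them edge-disjointly in $Z'$.

\subsection*{Step 3: Greedy embedding}

A tree of the list is \emph{pending} if it is not used in a socket or holder and has not yet been embedded. An edge of $G$ is \emph{free} if it does not belong to $Y$, a socket, a holder or an embedded tree. The sockets and holders lack exactly $\sum_xk(x)=e(Y)-4m\tau$ edges. Since the list has total size $e(G)$, throughout this step we have
\begin{equation}\label{eq-count}
\text{total size of the pending trees}=\text{number of free edges}+4m\tau .
\end{equation}

We embed pending trees in the free edges, one at a time, beginning with those that are not small. While one of these is pending, the pending small trees have total size at least $e(G)/2-e(G)/10$. By \eqref{eq-size} and \eqref{eq-count}, there are then at least $e(G)/4\ge\delta|V(G)|/8$ free edges. These contain a subgraph of minimum degree at least $\delta/8$, and hence the next tree.

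Next we embed the pending small trees outside the pool. This is possible, since the pool guarantees at least $5m\nu-4m\tau\ge m|V(G)|$ free edges. From now on, all pending trees have exactly $\mu$ edges.

We continue to embed pending trees as long as the free edges contain a subgraph of minimum degree at least $m$. By \eqref{eq-count}, we do not run out of trees. At the end, orient the free edges with all outdegrees less than $m$. Add them to the reserve, attaching the arcs that leave a vertex $v$ to one node of $Z$ with label $v$. We call them the \emph{extra} arcs.

In the following steps we modify this directed graph, while $Y$ continues to denote the original reserve. The \emph{surplus} $\sigma(x)$ of a node is its current outdegree minus $d^+_Y(x)$. At present $0\le\sigma(x)\le m$ for all $x$, and transits have surplus zero. Equation \eqref{eq-count} now reads
\begin{equation}\label{eq-surplus}
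\text{total size of the pending trees}=\sum_x\sigma(x)+4m\tau .
\end{equation}
This identity is preserved when we reverse arcs, and when we use arcs to embed a pending tree.

\subsection*{Step 4: Moving the surplus to the terminals}

For $i=1,\ldots,r$ in turn, we do the following. Every node $x\in U_{i-1}$ has surplus between $0$ and $m$. Reverse $\sigma(x)$ of its arcs to $U_i$. Now the nodes of $U_{i-1}$ have surplus zero, and those of $U_i$ have surplus at most $17m$.

If $i<r$, we also take away $\sigma(x)$ of the inner arcs leaving each node $x\in U_i$. In the split graph formed by these edges, we embed pending trees as long as there is a subgraph of minimum degree at least $m$. By \eqref{eq-surplus}, the total size of the pending trees exceeds the number of these edges that are still unused, so a tree is always available. We orient the unused edges with outdegrees less than $m$ and put them back. The nodes of $U_i$ then have surplus between $0$ and $m$ again.

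After this, in both cases, all nodes outside $W$ have surplus zero and all nodes of $W$ have surplus at most $17m$. We go through the non-terminals of $W$ in their order. When we reach $x$, it has surplus at most $17m+9m$, and we reverse $\sigma(x)$ of its $34m$ arcs to later non-terminals and to terminals. At the end, every non-terminal has surplus zero and every terminal has surplus between $0$ and $357m$.

\subsection*{Step 5: Removing the surplus}

The outdegree of a terminal $x$ now exceeds its quota by $b(x)=\sigma(x)+4m$. By \eqref{eq-surplus}, the sum of the $b(x)$ is the total size of the pending trees, so it is divisible by $\mu$.

The directions of the paths between terminals define an orientation of $M$. Denote its outdegrees by $o(x)$. Since $M$ is $(3\mu-2)$-edge-connected, Theorem~\ref{thm-mod} gives an orientation of $M$ with outdegrees
\[
o'(x)\equiv o(x)-b(x)\pmod\mu .
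\]
Reverse the paths on which the two orientations differ. Every transit still has outdegree $1$. The outdegree of a terminal $x$ now exceeds its quota by $b(x)+o'(x)-o(x)$. This is a multiple of $\mu$, say $\mu t(x)$, and it lies between $0$ and $365m$ because $|o'(x)-o(x)|\le4m$.

The sum of the $t(x)$ is exactly the number of pending trees. Assign $t(x)$ of them to each terminal $x$. The thin pairs have not been touched so far, and we apply Proposition~\ref{prop-charge} to each of them. Now no tree is pending, and every node has outdegree equal to its quota.

\subsection*{Step 6: Completing the partial trees}

We give each remaining arc to a socket or holder provided for its tail. Sockets accept arbitrary edges, so we only need to check the holders.

The arc leaving a transit is one of its two edges in $Y$, and the responsible holder, if there is one, avoids the other ends of both. At a terminal $x$, at most $m$ of the outgoing arcs are extra arcs, and we give these to sockets. Every other arc leaving $x$ is an edge of $Y$ at $x$, so its other end is avoided by all holders of $x$. We distribute these arcs among the holders and the remaining sockets of $x$.

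Every socket and holder receives exactly the number of edges that it lacks. Together with the trees embedded in Steps 3, 4 and 5, this gives a decomposition of $G$ into copies of $T_1,\ldots,T_t$. This proves Theorem~\ref{thm-general}, and with it Theorem~\ref{thm-main}.\qed

\section{A lower bound from stars}

A standard ring construction shows that the edge-connectivity in Theorem~\ref{thm-main} has the right order, even when all trees are equal.

\begin{proposition}
For every $m\ge3$ there are $(2m-4)$-edge-connected simple graphs, of arbitrarily large minimum degree and of size divisible by $m$, that do not decompose into stars with $m$ edges.
\end{proposition}

\begin{proof}
Take disjoint graphs $G_i$ for $i\in\mathbb Z/m\mathbb Z$, each obtained from a large complete graph by deleting fewer than $m$ edges so that $e(G_i)\equiv1\pmod m$. Join $G_i$ to $G_{i+1}$ by $m-2$ edges. The resulting graph is $(2m-4)$-edge-connected, and its size is divisible by $m$.

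Suppose that it decomposes into stars with $m$ edges. Let $f_i$ be the number of edges between $G_i$ and $G_{i+1}$ whose star has its centre in $G_i$. Counting the edges of the stars centred in $G_i$ gives $1+f_i+(m-2-f_{i-1})\equiv0\pmod m$, that is, $f_i\equiv f_{i-1}+1$. So the $f_i$ take all $m$ residues, although $0\le f_i\le m-2$.
\end{proof}

Jafari~\cite{Jafari} has recently shown that $k$ edge-disjoint spanning trees suffice for orientations with prescribed outdegrees modulo $k$. If this is used in place of Theorem~\ref{thm-mod}, then $R$ needs only $2m+1$ trees, and our argument works with edge-connectivity $4m+2$.

The exponent $5/2$ comes from the thin pairs, whose nodes have about $m^2$ edges that must be accepted one leaf at a time. We expect that no separate degree condition is needed.

\begin{conjecture}
There is a constant $C$ such that every $Cm$-edge-connected simple graph $G$ decomposes into any list of trees that have at most $m$ edges each and $e(G)$ edges in total.
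\end{conjecture}

\end{document}
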